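\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\N{{\mathcal N}}
\def\Pos{{\mathcal P}}
\def\Num{\operatorname{Num}}
\def\lra{\longrightarrow}
\def\tS{\widetilde{\Sigma}}

\begin{document}

\title[Double covers and the genus of Enriques-Fano threefolds]{On K3 double covers and \\
the genus bound for Enriques-Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem, due to Knutsen, Lopez and Mu\~noz and to Prokhorov, that a
threefold which has a smooth Enriques surface as a hyperplane section, and is not a cone, has genus
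$g \leq 17$. We show that $H^1(T_S(-H))=0$ for every Enriques surface $S$ and every very ample $H$
with $H^2 \geq 34$, by writing the K3 cover of $S$ as a double cover of a suitable ruled surface.
Nothing is assumed about the singularities of the threefold or about the rational curves on $S$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A classical way of studying a complex projective threefold is through its hyperplane sections. It
leads to the question of which surfaces $S \subset \PP^r$ are {\it extendable}, that is, are
hyperplane sections of a threefold in $\PP^{r+1}$ other than a cone. The basic obstruction is the
theorem of Zak and L'vovsky (\cite{za}, \cite[Thm.0.1]{lv}, see also \cite[Thm.1.3]{lo}):
{\it a smooth irreducible nondegenerate variety $S \subset \PP^r$ of codimension at least two with
$h^0(N_{S/\PP^r}(-1)) \leq r+1$ is not extendable}. For a surface this inequality holds as soon as
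$H^1(T_S(-1))=0$.

The twisted tangent bundle is easy to study on a finite double cover of a simple surface, since the
two tangent bundles differ by a line bundle on a smooth curve. This description fails when the cover
contracts curves. In Section \ref{key} we prove a result on K3 surfaces that allows any configuration
of contracted curves.

\begin{prop}
\label{double}
Let $Y$ be a K3 surface and let $f : Y \to \Sigma$ be a generically finite morphism of degree two
onto a smooth rational surface with $-K_{\Sigma}$ nef and $K_{\Sigma}^2 \leq 8$. Let $L$ be an ample
line bundle on $Y$ with $L^2 \geq 68$. If $H^1(f^*T_{\Sigma}(-L))=0$, then $H^1(T_Y(-L))=0$.
\end{prop}

Applied to the K3 cover of an Enriques surface, it gives the following vanishing.

\begin{thm}
\label{vanishing}
Let $S$ be an Enriques surface and let $H$ be a very ample line bundle on $S$ with $H^2 \geq 34$.
Then $H^1(T_S(-H))=0$.
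\end{thm}

We are interested in the consequence for the following threefolds, defined as in \cite{klm}.

\begin{defn}
An irreducible threefold $X \subset \PP^N$ is an {\bf Enriques-Fano threefold} if some hyperplane
section $S$ of $X$ is a smooth Enriques surface and $X$ is not a cone over $S$. Its {\bf genus} is
the genus of a general curve section.
\end{defn}

Their study goes back to Fano \cite{fa} and was resumed by Conte and Murre \cite{cm}. Bayle \cite{ba}
and Sano \cite{sa} classified those with terminal cyclic quotient singularities, and by Minagawa's
smoothing theorem \cite{mi} their bound $g \leq 13$ holds for all terminal ones. The general case was
settled by Knutsen, Lopez and Mu\~noz \cite{klm} and, independently, by Prokhorov \cite{pr2}:

\begin{thm}
\label{main}
Every Enriques-Fano threefold has genus $g \leq 17$.
\end{thm}

The purpose of this article is to give a simpler proof of Theorem \ref{main}. The proof in \cite{klm}
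rests on Gaussian maps and on the Brill-Noether theory of curves on Enriques surfaces, and goes
through a long list of decompositions of the hyperplane bundle. The proof in \cite{pr2} uses
Cheltsov's theorem on the singularities of $X$ \cite{ch}, the equivariant minimal model program, and
the analysis of Gorenstein Fano threefolds in \cite{pr1}. Both articles contain further results that
we do not reprove. In particular \cite{klm} gives restrictions in genus $15$ and $17$, while
\cite{pr2} treats ample divisors on normal threefolds and shows that the bound is attained.

The closest earlier work is that of Ciliberto, Dedieu, Galati and Knutsen \cite{cdgk}. The idea of
computing $H^1(T_S(-H))$ from the double cover of $\PP^1 \times \PP^1$ defined by two half-fibers is
theirs \cite[\S 5]{cdgk}; double planes had been used for a similar purpose in \cite{clm}. Using the
classification of decomposition types of $H$, they obtain a much simpler proof of the bound when $S$
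{\it contains no smooth rational curve}, and they suggest that this hypothesis might be removed by
treating more cases. It cannot be removed by moving $S$, because there are Enriques-Fano threefolds
whose Enriques sections all contain such curves \cite[\S 1]{cdgk}. We also mention that Totaro
\cite[Thm.5.1]{to} proves $H^1(T_Y(-L))=0$ for K3 surfaces with $L^2 \geq 74$ and no elliptic curves
of degree at most four, as a consequence of the bound in \cite{pr1}. None of these results is used here.

We add two things to the method of \cite{cdgk}. The first is Proposition \ref{double}, which deals
with the contracted rational curves. The second, in Section \ref{basic}, is a choice of the double
cover that works for all $(S,H)$ at once, so that no list of decomposition types is needed. They are
combined in Section \ref{final}. Apart from the theorem of Zak and L'vovsky, we use only textbook
facts about surfaces and the covering radius of the lattice $E_8$.

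\section{Tangent bundle estimates on double covers}
\label{key}

On a K3 or Enriques surface the intersection form is even, and an irreducible curve of negative
square is a smooth rational curve of square $-2$. We call it a {\bf nodal} curve.

\begin{notation}
Let $f : Y \to \Sigma$ and $L$ be as in Proposition \ref{double}, with $H^1(f^*T_{\Sigma}(-L))=0$.
The covering involution $j$ of $f$ is biregular, as $Y$ is minimal. It changes the sign of the
holomorphic $2$-form, as $p_g(\Sigma)=0$, so near a fixed point it has the form
$(s,t) \mapsto (s,-t)$. Hence its fixed locus $C$ is a disjoint union of smooth curves, the quotient
$\tS = Y/j$ is smooth, and $f$ is the composition of the finite double cover $q : Y \to \tS$,
ramified along $C$, with a birational morphism $\tS \to \Sigma$. The curves contracted by $f$ have
negative definite intersection matrix, so they are nodal and form configurations of type $A$, $D$, $E$.
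\end{notation}

We first blow up $\Sigma$ for as long as the vanishing persists. Only configurations of type $A_1$
and $A_2$ remain contracted.

\begin{lemma}
\label{model}
The morphism $\tS \to \Sigma$ factors through a smooth surface $\Sigma'$ such that the induced
morphism $f' : Y \to \Sigma'$ has the following properties:
\begin{itemize}
\item[(a)] $H^1(f'^*T_{\Sigma'}(-L))=0$.
\item[(b)] The ramification divisor of $f'$ is reduced and equal to $R' = C + Z_1 + \ldots + Z_n$,
where $n \geq 0$, the $Z_i$ are disjoint and contracted by $f'$, and $C.Z_i=2$. Each $Z_i$ is a nodal
curve or a sum of two nodal curves meeting transversally in one point.
\item[(c)] The kernel of $df'$ is a line transverse to $C$ at a general point of any component of
$C$, and is the tangent line to $Z_i$ at a general point of any component of $Z_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the factorizations $\tS \to \Sigma' \to \Sigma$ into birational morphisms of smooth surfaces
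that satisfy (a), choose one where $\Sigma'$ has maximal Picard number. Let $x_1, \ldots, x_n$ be the
points over which $\tS \to \Sigma'$ is not an isomorphism, and fix one of them. Then
$\tS \to \Sigma'$ factors through the blow-up $\varepsilon : \Sigma'' \to \Sigma'$ of $x_i$. Let $e$
be the exceptional curve, $f'' : Y \to \Sigma''$ the induced morphism, and $Z = Z_i = f''^*e$, so
that $Z^2=-2$. The cokernel of $T_{\Sigma''} \to \varepsilon^*T_{\Sigma'}$ is $\O_e(-e)$. Pulling
back and twisting, we obtain
\[ 0 \lra f''^*T_{\Sigma''}(-L) \lra f'^*T_{\Sigma'}(-L) \lra \O_Z(-Z-L) \lra 0. \]
By maximality $H^1(f''^*T_{\Sigma''}(-L)) \neq 0$, so $\O_Z(-Z-L)$ has a nonzero section.

Let $A$, with $0 \leq A < Z$, be a maximal subdivisor on which this section vanishes. We get a
section of $\O_{Z-A}(-A-Z-L)$ that vanishes identically on no component of $Z-A$. Taking degrees,
\[ 0 < L.(Z-A) \leq -(Z+A).(Z-A) = A^2+2. \]
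Since $A$ is contracted, $A \neq 0$ would give $A^2 \leq -2$. Therefore $A=0$ and $L.Z \leq 2$. As
$L$ is ample and $Z^2=-2$, it follows that $Z$ is a nodal curve or a sum of two nodal curves with
intersection number one.

In both cases $Z.\Gamma<0$ for each component $\Gamma$ of $Z$, so $f''$ contracts no curve over
$x_i$. Hence $\tS \to \Sigma'$ is just the blow-up of $x_1, \ldots, x_n$, the $Z_i$ are the
pull-backs by $q$ of its exceptional curves, and $R' = C + \sum Z_i$. A component of $C$ has even
multiplicity in any pull-back by $q$, so it is not contained in the reduced divisor $Z_i$. Thus $R'$
is reduced. From $R' \sim -f'^*K_{\Sigma'}$ we get $R'.Z_i=0$, that is $C.Z_i=2$. This proves (b).

Finally, in local coordinates in which the given component is $\{t=0\}$, the map $f'$ is
$(s,t) \mapsto (s,t^2)$ at a general point of $C$ and $(s,t) \mapsto (st,t)$ at a general point of
$Z_i$. This proves (c).
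\end{proof}

\begin{proof}[Proof of Proposition {\rm \ref{double}}]
Suppose that $H^1(T_Y(-L)) \neq 0$. We will show that $L^2<68$.

\smallskip
{\it Step 1: a twisted vector field along part of $R'$.}
Take $f'$ as in Lemma \ref{model} and let $\N$ be the cokernel of
$df' : T_Y \to f'^*T_{\Sigma'}$. By (a) there is a nonzero $\xi \in H^0(\N(-L))$. The adjugate of
$df'$ is an injection $f'^*T_{\Sigma'} \to T_Y(R')$ whose composition with $df'$, in either order, is
multiplication by the equation of $R'$. It therefore embeds $\N$ into $T_Y(R')_{|R'}$, with image
annihilated by $df'$. We regard $\xi$ as a section of $T_Y(R'-L)_{|R'}$.

Let $D$ be a connected component of the union of those components of $R'$ on which $\xi$ is not
identically zero. Near $D$ the section $\xi$ vanishes on $R'-D$. Dividing by the equation of $R'-D$ we
obtain
\[ \sigma \in H^0(T_Y(D-L)_{|D}), \]
which is nonzero on every component of $D$. Write $D = C' + \sum_{i \in I} Z'_i$, where
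$0 \leq C' \leq C$ and $0 < Z'_i \leq Z_i$. Note that $(Z'_i)^2=-2$. By (c), $\sigma$ is generically
transverse to each component of $C'$, and it is everywhere tangent to each component of $Z'_i$.

If $\Gamma$ is a component of $C'$, then $\sigma$ projects to a nonzero section of
$N_{\Gamma/Y}(D-L)$, whence
\begin{equation}
\label{transverse}
L.\Gamma \leq D.\Gamma + \Gamma^2.
\end{equation}
If $\Gamma$ is a component of $Z'_i$, then $\sigma_{|\Gamma}$ is a nonzero section of
$T_{\Gamma}(D-L)$. When $Z'_i$ has two components, $\sigma$ is tangent to both and so vanishes at
their common point. In either case $2+(D-L).\Gamma \geq (Z'_i-\Gamma).\Gamma = Z'_i.\Gamma+2$, that
is $L.\Gamma \leq C'.\Gamma$. Hence
\begin{equation}
\label{tangent}
1 \leq L.Z'_i \leq C'.Z'_i \leq C.Z_i = 2 \quad \mbox{for } i \in I.
\end{equation}
In particular $C' \neq 0$.

\smallskip
{\it Step 2: the numerical invariants of $D$.}
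Let $b$ and $c$ be the numbers of $i \in I$ with $C'.Z'_i=1$ and $C'.Z'_i=2$, respectively. Let $B$
be the sum of the $Z'_i$ of the first kind, and set $D_0 = D-B$ and $d = D_0^2$. Then
\[ d = (C')^2+2c, \qquad D.C' = d+b, \qquad B^2=-2b, \qquad D_0.B = L.B = b, \]
the last equality by \eqref{tangent}. Each $Z'_i$ in $B$ meets the rest of $D$ in a single point, so
the reduced curve $D_0$ is connected. Therefore $d \geq -2$. Adding \eqref{transverse} over the
components of $C'$, which are disjoint, and using \eqref{tangent}, we find
\begin{equation}
\label{degree}
1 \leq L.D_0 \leq D.C' + (C')^2 + 2c = 2d+b =: m.
\end{equation}

We claim that
\begin{equation}
\label{sixteen}
d+b \leq 16.
\end{equation}
First, no component $\Gamma$ of $C'$ is contracted by $f$. Otherwise $\Gamma^2=-2$, and
\eqref{transverse} gives $\Gamma.\sum Z'_i \geq 5$, whereas a curve in a configuration of type $A$,
$D$, $E$ meets at most three others, each once. Now the ramification divisor $R \sim -f^*K_{\Sigma}$
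of $f$ is nef, and $R-R'$ is effective and contracted by $f$. So $R-D$ is effective and has no
component in common with $C'$. Hence $d+b = D.C' \leq R.C' \leq R^2 = 2K_{\Sigma}^2 \leq 16$.

\smallskip
{\it Step 3: the Hodge index theorem.}
Set $W = 2D_0+B$. Then $W.B=0$ and $W^2=2m>0$. Moreover $(L+\frac12 B)^2 = L^2+\frac12 b$, and
$0 < (L+\frac12 B).W = L.W \leq 2m+b$ by \eqref{degree}. The Hodge index theorem gives
$2m(L^2+\frac12 b) \leq (2m+b)^2$. Since $m=2d+b$, this can be rewritten as
\begin{equation}
\label{hodge}
L^2 \leq 4(d+b) - \frac{bd}{m}.
\end{equation}
If $d \geq 0$, then $L^2 \leq 64$ by \eqref{sixteen}. Otherwise $d=-2$ and $b=m+4$, with
$1 \leq m \leq 14$ by \eqref{degree} and \eqref{sixteen}. Then \eqref{hodge} reads
$L^2 \leq 4m+10+\frac{8}{m}$, and the right-hand side is less than $68$.
\end{proof}

\section{Two isotropic classes on an Enriques surface}
\label{basic}

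In this section $S$ is an Enriques surface and $H$ is very ample with $H^2 \geq 34$.

We recall some standard facts (\cite[Ch.VIII]{bhpv}, \cite{cd}). The lattice $\Num S$ is even and
unimodular of signature $(1,9)$. Set
\[ \Pos = \{ U \in \Num S \ : \ U^2 \geq 0, \ H.U>0 \}, \]
and call $E \in \Pos$ {\bf isotropic} if $E^2=0$. For $U, U' \in \Pos$ we have $U.U' \geq 0$, with
strict inequality if $U^2>0$. If $E$ is isotropic and $\Gamma$ is an irreducible curve with
$k = -E.\Gamma>0$, then $\Gamma$ is nodal, and the reflection $E-k\Gamma$ is again an isotropic
element of $\Pos$, of smaller degree with respect to $H$. A nef primitive isotropic class is the
class of the two half-fibers of an elliptic pencil. These are reduced connected curves of arithmetic
genus one, and their inverse images on the K3 cover are fibers of an elliptic fibration.

\begin{notation}
Choose an isotropic $E_1 \in \Pos$ with $\phi := H.E_1$ minimal. It is primitive, so there is a class
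$V$ with $E_1.V=1$. For any such $V$, the class $V - \frac12 V^2 E_1$ is an isotropic element of
$\Pos$ having product $1$ with $E_1$. Among all isotropic $E_2$ with $E_1.E_2=1$, choose one with
$a := H.E_2$ minimal.
\end{notation}

The class $E_2$ need not be nef, but the following will be enough.

\begin{lemma}
\label{pair}
{\rm (a)} The classes $E_1$ and $E_1+E_2$ are nef, and $3 \leq \phi \leq a$.

{\rm (b)} We have $H^2 \geq \phi(2a-\phi)$. In particular $H^2 \geq \phi^2$ and $H^2>4a$.
\end{lemma}

\begin{proof}
(a) If $E_1$ were not nef, a reflection would lower its degree. So $E_1$ is the class of a
half-fiber, and $\phi \geq 3$ because reduced connected curves of degree at most two have arithmetic
genus zero. Clearly $\phi \leq a$. Suppose that $(E_1+E_2).\Gamma<0$ for an irreducible curve
$\Gamma$. Then $k := -E_2.\Gamma > E_1.\Gamma \geq 0$ and
\[ 0 \leq E_1.(E_2-k\Gamma) = 1 - k\,E_1.\Gamma. \]
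This forces $E_1.\Gamma=0$, and then $E_2-k\Gamma$ contradicts the choice of $E_2$.

(b) The orthogonal complement $\Lambda$ of $E_1$ and $E_2$ is even, unimodular and negative definite
of rank $8$. With the norm $|z|^2=-z^2$ it is thus the root lattice of type $E_8$. Write
$H \equiv aE_1+\phi E_2+u$ with $u \in \Lambda$. For $z \in \Lambda$ the class
$E_2+z+\frac12|z|^2E_1$ is isotropic, has product $1$ with $E_1$, and has degree
\[ a + \frac{|u-\phi z|^2-|u|^2}{2\phi}. \]
By the minimality of $a$ we have $|u| \leq |u-\phi z|$ for all $z \in \Lambda$. Every point of
$\Lambda \otimes {\mathbb R}$ is at distance at most $1$ from $\Lambda$ \cite[Ch.4, \S 8.1]{cs}.
Applying this to $u/\phi$ gives $|u| \leq \phi$, so $H^2 = 2a\phi-|u|^2 \geq \phi(2a-\phi)$. As
$3 \leq \phi \leq a$, we get $H^2 \geq \phi^2$ and $H^2 \geq 6a-9$. Hence
$4a \leq \frac23 H^2+6 < H^2$.
\end{proof}

The inequality $H^2 \geq \phi^2$ is well known \cite[Cor.2.7.1]{cd}. The next two lemmas obtain
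vanishing from a lower bound on $U.(H-U)$ and Ramanujam's lemma. A similar device is used in
\cite{klm}.

\begin{lemma}
\label{split}
If $H \equiv U+U'$ with $U, U' \in \Pos$ both of positive square, then $U.U'>a$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $y := E_1.U$ satisfies $1 \leq y \leq \phi/2$.

If $y=1$, then $H.(U-\frac12 U^2E_1) \geq a$ by the choice of $E_2$. As $\phi \geq 3$, we get
\[ U.U' = H.U-U^2 \geq a+\Big(\frac{\phi}{2}-1\Big)U^2 > a. \]

Let $y \geq 2$. The class $yH-\phi U$ is orthogonal to $E_1$, so its square is at most $0$. This
means that $H.U \geq \frac{y}{2\phi}H^2+\frac{\phi}{2y}U^2$. Since $U^2 \geq 2$ and $\phi \geq 2y$,
\[ U.U' \geq \frac{yH^2}{2\phi}+\Big(\frac{\phi}{2y}-1\Big)U^2 \geq
\frac{yH^2}{2\phi}+\frac{\phi}{y}-2. \]
The last expression is increasing for $y \geq 2$, because $H^2 \geq \phi^2$. By Lemma \ref{pair} we
have $\frac{H^2}{2\phi}+\frac{\phi}{2} \geq a$ and $H^2>4\phi$. Therefore
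\[ U.U' \geq \frac{H^2}{\phi}+\frac{\phi}{2}-2 \geq a+\frac{H^2}{2\phi}-2 > a. \qedhere \]
\end{proof}

\begin{lemma}
\label{h1}
Let $M$ be a line bundle numerically equivalent to $H-2E_i$, where $i=1$ or $2$. Then $H^1(-M)=0$.
\end{lemma}

\begin{proof}
We have $M^2 \geq H^2-4a>0$ and $H.M>0$, so by Riemann-Roch there is a divisor $\Delta \in |M|$.
Suppose that $\Delta = A+A'$ with $A>0$, $A'>0$ and $A.A' \leq 0$. Set $U=E_i+A$ and $U'=E_i+A'$.
Then $U+U' \equiv H$ and
\[ U.U' = H.E_i+A.A' \leq H.E_i \leq a. \]
It follows that $U^2 = H.U-U.U' \geq H.A>0$, and likewise $(U')^2>0$. As $U$ and $U'$ have positive
degree, this contradicts Lemma \ref{split}. Thus $\Delta$ is $1$-connected, and
$h^0(\O_{\Delta})=1$ by Ramanujam's lemma \cite[Cor.II.12.3]{bhpv}. Since $H^1(\O_S)=0$, we conclude
that $H^1(\O_S(-\Delta))=0$.
\end{proof}

\section{Proof of the main theorem}
\label{final}

\begin{proof}[Proof of Theorem {\rm \ref{vanishing}}]
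Let $\pi : Y \to S$ be the K3 cover and let $E_1$, $E_2$ be as in Section \ref{basic}. Set
$L=\pi^*H$ and $F_i=\pi^*E_i$. Then $L$ is ample, $L^2 \geq 68$, $F_i^2=0$ and $F_1.F_2=2$. Since
$\pi_*\O_Y = \O_S \oplus \O_S(K_S)$ and $K_S \equiv 0$, Lemma \ref{h1} gives
\begin{equation}
\label{two}
H^1(\O_Y(2F_1-L)) = H^1(\O_Y(2F_2-L)) = 0.
\end{equation}

By Lemma \ref{pair}(a), $F_1$ is the fiber class of an elliptic fibration $p : Y \to \PP^1$, and
$A := 2F_1+(F_1+F_2)$ is nef and big. A nef and big line bundle on a K3 surface is base-point free
unless it has degree $1$ on an irreducible curve $F$ with $F^2=0$ \cite{sd}. Here $A.F=1$ would force
$F_1.F=0$, as $F_1+F_2$ is nef. Then $F$ would be a fiber of $p$, whereas $A.F_1=2$. Hence $A$ is
base-point free.

As $A$ has degree two on the fibers of $p$, the bundle $p_*\O_Y(A)$ has rank two, and we get a
generically finite morphism of degree two over $\PP^1$
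\[ f : Y \lra \Sigma := \PP(p_*\O_Y(A)), \qquad f^*\O_{\Sigma}(1) \cong \O_Y(A). \]
The line bundle $T_{\Sigma/\PP^1}$ has degree two on the rulings, so its pull-back is $2F_2+kF_1$ for
some integer $k$. It has square zero, so $k=0$. The relative tangent sequence of $\Sigma$ therefore
pulls back to
\[ 0 \lra \O_Y(2F_2) \lra f^*T_{\Sigma} \lra \O_Y(2F_1) \lra 0. \]
By \eqref{two} we have $H^1(f^*T_{\Sigma}(-L))=0$. Also $K_{\Sigma}^2=8$, and $-K_{\Sigma}$ is nef
because its pull-back $2(F_1+F_2)$ is. Proposition \ref{double} gives $H^1(T_Y(-L))=0$. As $\pi$ is
\'etale, $H^1(T_S(-H))$ is a direct summand of this group.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main}}]
Let $X$ be an Enriques-Fano threefold of genus $g \geq 18$, with linear span $\PP^{r+1}$ and Enriques
section $S = X \cap \PP^r$. Being a reduced hyperplane section of $X$, the surface $S$ spans $\PP^r$.
It has codimension at least two, since smooth surfaces in $\PP^3$ are simply connected. The bundle
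$H=\O_S(1)$ has $H^2=2g-2 \geq 34$, so $H^1(T_S(-1))=0$ by Theorem \ref{vanishing}. Consider the
exact sequences
\[ 0 \lra \O_S(-1) \lra \O_S^{\oplus (r+1)} \lra T_{\PP^r}(-1)_{|S} \lra 0, \]
\[ 0 \lra T_S(-1) \lra T_{\PP^r}(-1)_{|S} \lra N_{S/\PP^r}(-1) \lra 0. \]
The first one and Kodaira vanishing give $h^0(T_{\PP^r}(-1)_{|S})=r+1$. The second one then gives
$h^0(N_{S/\PP^r}(-1)) \leq r+1$. By the theorem of Zak and L'vovsky, $X$ is a cone over $S$, a
contradiction.
\end{proof}

\begin{rem}
Prokhorov's threefold of genus $17$ \cite[\S 3]{pr2} shows that neither theorem can be improved. Its
Enriques sections have $H \equiv 4(E_1+E_2)$. In the proof of Proposition \ref{double} this
corresponds to $D=C=R$ and $L \sim 2R$, so that $d=16$, $b=0$ and equality holds in \eqref{hodge}.
\end{rem}

\end{document}
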